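# The Infinitary λβη-Calculus: Full Abstraction and Counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equational theory of the infinitary λβη-calculus, a weakly orthogonal system in which normal forms are not unique.

We show that two terms are convertible by the rules β and η and strongly convergent limits alone if and only if they have the same η-Böhm tree. On finite terms, infinitary conversion is therefore exactly Morris's observational equivalence. No rule for unsolvable terms is needed.

We also determine all pairs of normal forms that are reducts of one term. Finally, we refute the conjecture of Endrullis, Grabmayer, Hendriks, Klop and van Oostrom that every counterexample to unique normal forms needs unboundedly many variables: three suffice.

## 1. Introduction

Infinitary β-reduction is well understood [KKSV97]. Adding η takes us outside the general confluence theorem for higher-order systems [KS09], since the two rules overlap and the side condition of η inspects an infinite term. Endrullis, Grabmayer, Hendriks, Klop and van Oostrom [EGH+14] showed that the resulting calculus even lacks unique normal forms ($\mathrm{UN}^\infty$). Severi and de Vries [SdV02] had obtained a confluent calculus by adding a third rule, which rewrites every unsolvable term to $\bot$. Its normal forms are the η-Böhm trees.

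This leaves open what β and η do by themselves. Which terms do they identify, and which normal forms can have a common source? We answer both questions.

In Section 3 we give a new kind of counterexample to $\mathrm{UN}^\infty$. It is a finite closed term that reaches two normal forms in $\omega$ steps, and every term along the way can be written with three variables. This refutes the conjecture in [EGH+14, Section 4].

In Section 5 we prove the main result: *infinitary βη-conversion is equality of η-Böhm trees*. Thus the $\bot$-rule, read as an equation, is derivable. For finite terms we obtain more: *Morris's observational equivalence is the transitive closure of having a common infinitary βη-reduct*. Earlier syntactic presentations of this equivalence [Hyl75, SdV02, IMP19] start by identifying the unsolvable terms, whereas here the identification is a consequence. The proof uses two translations, developed in Section 4.

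In Section 6 we show that two normal forms have a common source exactly when their η-Böhm trees agree.

The inclusion of conversion in η-Böhm tree equality comes from [SdV02]; to our knowledge the converse is new. From [EGH+14] we take the reading of a spine as a word, and the use of ever longer η-expansions.

## 2. Basic Definitions

Terms are finite or infinite λ-terms modulo renaming of bound variables, and $=$ is syntactic identity. Fresh variables are always assumed to be available. The rules are

$$(\lambda x.M)N\to M[x:=N]\quad(\beta)\qquad\qquad \lambda x.Mx\to M\ \text{ if $x$ is not free in $M$}\quad(\eta).$$

We put $I=\lambda x.x$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$.

**Definition 2.1.** The *depth* of a position is its length. A transfinite reduction is *strongly convergent* if, at every limit ordinal up to and including its length, the terms converge and the depth of the steps tends to infinity. We write $\to^\infty$ for such βη-reductions, $\to^*$ for finite ones, and $=^\infty$ for the equivalence generated by $\to^\infty$. We write $M\downarrow N$ if $M$ and $N$ have a common $\to^\infty$-reduct.

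The property $\mathrm{UN}^\infty$ says that convertible normal forms are equal. The property $\mathrm{NF}^\infty$ says that a term reduces to every normal form with which it is convertible.

This is the metric 111 of [KKSV97], and we use it unless stated otherwise. In the metric 101 the edges from an application to its function part do not count towards depth. In the metric 001 only argument edges count. The terms of a metric are those with finitely many positions of each depth. Terms and reductions of 001 belong to 101, and those of 101 belong to 111.

We often describe reductions *top-down*: we prescribe a strongly convergent reduction of the whole term, and then continue in the same way in disjoint proper subterms of the result. Handling these subterms in order of depth yields a strongly convergent reduction.

**Definition 2.2.** The *spine* of a term is the maximal path from the root through bodies of abstractions and function parts of applications. Its *word* has a letter $\mathsf S$ for each abstraction and $\mathsf P$ for each application on it. The *sum* of a finite word counts $\mathsf S$ as $+1$ and $\mathsf P$ as $-1$.

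The term $O=\lambda x.O$ has word $\mathsf S^\omega$. A *left spine* is a term
$$[A_1,A_2,\dots]=((\cdots A_3)A_2)A_1,$$
with word $\mathsf P^\omega$. A β-normal form with an infinite spine is either $O$ or $\lambda\vec x.V$ for a left spine $V$.

A *weak head step* is a step $(\lambda x.P)QA_1\cdots A_k\to P[x:=Q]A_1\cdots A_k$. It is a *root step* if $k=0$. A term is *solvable* if finitely many β-steps take it to a head normal form $\lambda\vec x.y\vec A$. Terms with an infinite spine are unsolvable. The Böhm tree $\mathrm{BT}(M)$ is invariant under $\to^\infty_\beta$ [Ter03, Ch. 12].

Finite terms $M,N$ are *observationally equivalent* [Mor68] if, for every finite context $C$, the term $C[M]$ has a finite β-normal form exactly when $C[N]$ has one. We use the following results of [SdV02]; item (iii) goes back to [Hyl75].

**Theorem 2.3.**

1. Every Böhm tree has a unique normal form for $\to^\infty_\eta$, where $\bot$ is treated as a constant. That of $\mathrm{BT}(M)$ is the *η-Böhm tree* $\eta\mathrm{BT}(M)$.
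2. If $M\to^\infty N$ in the metric 001, then $\eta\mathrm{BT}(M)=\eta\mathrm{BT}(N)$.
3. Finite terms are observationally equivalent if and only if they have the same η-Böhm tree.

We refer to these items as (i)–(iii). We write $\mathcal N(M)$ for the normal form obtained from $\eta\mathrm{BT}(M)$ by replacing every $\bot$ by $O$.

The *width* of a term is the supremum of the number of free variables of its subterms. A closed term of width at most $k$ without vacuous abstractions can be written with $k$ variable names. Indeed, each abstraction then has fewer than $k$ free variables, so names can be chosen from the root downwards.

## 3. A Counterexample to $\mathrm{UN}^\infty$ with Three Variables

We let two coroutines each build a left spine. Whenever one of them hands over control, it packs the arguments produced so far into its continuation. Either coroutine can be reduced away, leaving the spine of the other.

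Put
$$L=\lambda gna.\,g(\lambda s.nsa),\qquad \langle C\rangle=\lambda m.mC.$$
The combinator $L$ has two properties:
$$L\langle C\rangle\to\lambda na.\langle C\rangle(\lambda s.nsa)\to\lambda na.(\lambda s.nsa)C\to\lambda na.nCa\to_\eta\langle C\rangle,\tag{3.1}$$
$$L\,G\,(\lambda s.N)\,C\to^* G(\lambda s.NC).\tag{3.2}$$
Here $s$ is not free in $C$. We write $L^n(G)$ for $L(L(\cdots(LG)))$ with $n$ copies of $L$.

**Definition 3.1.** A *process* for the left spine $[A_1,A_2,\dots]$ is a sequence of terms $R_0,R_1,\dots$ such that, for all $n$ and $G$,
$$R_nG\to^* L^n(G)\,(\lambda s.R_{n+1}\,s\,A_{n+1}).\tag{3.3}$$
Its *continuations* are the terms $K_n=\lambda s.R_n\,s\,A_n\cdots A_1$.

Every left spine has a process, given corecursively by $R_n=\lambda g.L^n(g)(\lambda s.R_{n+1}sA_{n+1})$.

**Lemma 3.2.** Let $R$ and $R'$ be processes for $V=[A_1,A_2,\dots]$ and $V'=[A'_1,A'_2,\dots]$, with continuations $K_n$ and $K'_n$. Then $R_0K'_0$ reduces in $\omega$ steps to $V$, and also to $V'$.

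*Proof.* Applying (3.3) and then (3.2) $n$ times, we get
$$K_n\to^*\lambda s.\,L^n(s)\,(\lambda t.R_{n+1}tA_{n+1})\,A_n\cdots A_1\to^*\lambda s.\,sK_{n+1}=\langle K_{n+1}\rangle.$$
The same holds for $K'_n$. Write $N=\lambda s.R_{n+1}sA_{n+1}$. Applying (3.1) $n$ times, innermost first, we obtain for all $m,n$
$$R_nK'_m\to^*L^n(K'_m)N\to^*L^n(\langle K'_{m+1}\rangle)N\to^*\langle K'_{m+1}\rangle N\to^*R_{n+1}K'_{m+1}A_{n+1}.$$
Hence $R_0K'_0\to^*R_nK'_nA_n\cdots A_1$ for every $n$, and the subsequent steps have depth at least $n$. This reduction converges strongly to $V$.

On the other hand, (3.3) gives $R_0K'_0\to^*K'_0K_1\to R'_0K_1$. With the roles exchanged, $R'_0K_1\to^*R'_nK_{n+1}A'_n\cdots A'_1$ for every $n$, and we reach $V'$. ∎

**Theorem 3.3.** There is a finite closed term with two reductions of length $\omega$ to distinct normal forms, in which every term can be written with three variables.

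*Proof.* For a closed term $A$ put
$$Z_A=\lambda zeg.\;e\,g\,\bigl(\lambda s.\,z\,z\,(\lambda h.L(eh))\,s\,A\bigr).$$
Let $E_0=I$ and $E_{n+1}=\lambda h.L(E_nh)$, so that $E_nG\to^*L^n(G)$. Three steps take $Z_AZ_AE_nG$ to $E_nG(\lambda s.Z_AZ_AE_{n+1}sA)$. Thus $R_n=Z_AZ_AE_n$ is a process for $[A,A,\dots]$. With $D=\lambda x.xx$, Lemma 3.2 shows that
$$T=Z_IZ_II\,(\lambda s.Z_DZ_DI\,s)$$
reduces to the normal forms $[I,I,\dots]$ and $[D,D,\dots]$.

The term $T$ has width $3$. An η-step does not increase width. Nor does a β-step whose argument has at most one free variable, since in each subterm it replaces one variable by at most one other.

In the two reductions, every β-step is of this kind except for the second step of (3.1). The other arguments are closed terms, variables, or terms $L^j(s)$. In (3.1) the term $C$ is closed, so the displayed terms have width at most $3$ if $C$ has.

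All terms therefore have width at most $3$. They have no vacuous abstractions, because $T$ has none, so three names suffice. ∎

The finite counterexample of [EGH+14] has $O$ as one normal form and a left spine as the other. For such examples, and reductions of length $\omega$, the conjecture is correct.

**Proposition 3.4.** Suppose that a finite term $M$ reduces in $\omega$ steps to $O$, and in $\omega$ steps to $\lambda x_1\dots x_m.V$ with $V$ a left spine. Then the widths in the first reduction are unbounded.

*Proof.* Suppose that they are at most $k$, and let $\vec z=z_1,\dots,z_{m+k+1}$ be fresh. The first reduction passes through a term $\lambda\vec z.N$, and some $z_i$ with $i>m$ is not free in $N$. So $M\vec z\to^*N$, say in $c$ steps. The second reduction gives
$$M\vec z\to^*Q=H\,B_1\cdots B_c\,z_{m+1}\cdots z_{m+k+1}$$
for some terms $H,B_1,\dots,B_c$.

Parallel βη-steps on finite terms have the diamond property [Tak95]. Hence $c$ such steps take $Q$ to a reduct of $N$. Of a chain of applications, a parallel step can contract only the innermost one. So this reduct still has $z_i$ as an argument, a contradiction. ∎

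## 4. Guards and Wrappers

We introduce two ways of expanding a term. Guards leave a mark for each root step, as in the familiar example of a term that reduces to both $\Omega$ and $I(I(\cdots))$. Wrappers turn infinite spines into $O$.

Write $\tau N=(\lambda z.N)I$ with $z$ fresh, and put $J=\lambda f.\tau f$. Then $JN\to\tau N\to N$. Let $\tau^\omega=\tau(\tau(\cdots))$.

**Definition 4.1.** The *guarded* term $M^g$ is given by
$$x^g=x,\qquad(\lambda x.P)^g=\lambda x.JP^g,\qquad(PQ)^g=JP^gQ^g.$$

**Lemma 4.2.**

1. $M^g$ is a 001-term, and $M^g\to^\infty_\beta M$ in every metric of which $M$ is a term.
2. If $M\to^\infty N$, then $M^g\to^\infty N^g$ in the metric 001.

*Proof.* Each edge of $M$ becomes a path with exactly one argument edge. So $M^g$ is a 001-term, and a position of length $d$ in $M$ corresponds to one of 001-depth $d$ in $M^g$. Removing the guards top-down proves the first claim.

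The translation preserves free variables and commutes with substitution. Therefore
$$((\lambda x.P)Q)^g\to^*J(P[x:=Q])^g\to^*(P[x:=Q])^g,\tag{4.1}$$
and for an η-redex we have $(\lambda x.Px)^g\to^*\lambda x.P^gx\to P^g$. Thus a step of depth $d$ is simulated by finitely many steps of 001-depth at least $d$. The translation is continuous, so the simulation extends to limit ordinals. ∎

**Definition 4.3.** The term $\mathcal B(M)$ is defined corecursively. If the weak head reduction of $M$ has infinitely many root steps, then $\mathcal B(M)=\tau^\omega$. Otherwise let $N$ be the term reached by its last root step, or $M$ itself if there is none. According as $N$ is $x$, $\lambda x.P$ or $PQ$, we let $\mathcal B(M)$ be $x$, $\lambda x.\mathcal B(P)$ or $\mathcal B(P)\mathcal B(Q)$.

This is the Berarducci tree [Ber96], with $\tau^\omega$ in place of $\bot$.

**Lemma 4.4.** $M^g\to^\infty_\beta\mathcal B(M)$.

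*Proof.* We proceed top-down. Suppose first that there are infinitely many root steps, with targets $M_1,M_2,\dots$. By (4.1) we have $M^g\to^*\tau M_1^g$ and $M_i^g\to^*\tau M_{i+1}^g$. These reductions combine into one with limit $\tau^\omega$.

Otherwise $M^g\to^*N^g$, with $N$ as in Definition 4.3. Removing the top guard, if there is one, gives $x$, $\lambda x.P^g$ or $P^gQ^g$. We continue with the guarded subterms. ∎

**Definition 4.5.** A *wrapper* of size $k$ is a context $\lambda z_1\dots z_k.\Box\,z_1\cdots z_k$ with fresh variables $z_i$. The term $M^w$ arises by putting a wrapper of size $2d$ around every position of depth $d$ in $M$. The term $M^O$ arises by replacing every maximal subterm of $M$ that has an infinite spine by $O$.

**Lemma 4.6.** $M^w\to^\infty M$ and $M^w\to^\infty M^O$.

*Proof.* A wrapper of size $k$ is removed by $k$ η-steps. Doing this top-down gives the first reduction.

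For the second we do the same, except when we arrive at a subterm of $M$ with an infinite spine. Let its word be $c_0c_1\cdots$ and its depth $d$. Its wrapped version $X$ has the word
$$\mathsf S^{2d}\,\mathsf P^{2d}\,c_0\;\mathsf S^{2d+2}\,\mathsf P^{2d+2}\,c_1\cdots.$$
The prefix ending with the block $\mathsf S^{2d+2i}$ has sum at least $2d+i$. So the sums of prefixes are unbounded above. We show that any term $X$ with this property reduces to $O$.

A factor $\mathsf{PS}$ is a β-redex. Contracting it deletes the factor and leaves the rest of the word unchanged, because no variable occurs on an infinite spine. The shortest prefix of sum $1$ has the form $u\mathsf S$, where $u$ is well bracketed with $\mathsf P$ as the opening bracket. Erasing $u$ gives $X\to^*\lambda x.X'$, and the prefix sums of $X'$ are again unbounded above. Iteration yields $O$. ∎

## 5. Infinitary Conversion

Wrappers act on infinite spines, but an unsolvable term such as $\Omega$ has a finite spine. We therefore lay out the head reduction of a term along a spine. The construction records the run of Krivine's machine [Kri07], and is related to the clocked Böhm trees of [EHK10].

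**Definition 5.1.** For a term $N$ and a finite list $\sigma$ of terms we define corecursively
$$\begin{aligned}
\mathrm{tr}(x,\sigma)&=x, & \mathrm{tr}(PQ,\sigma)&=\mathrm{tr}(P,Q{:}\sigma)\;\mathrm{tr}(Q,\varepsilon),\\
\mathrm{tr}(\lambda x.P,\varepsilon)&=\lambda x.\mathrm{tr}(P,\varepsilon), & \mathrm{tr}(\lambda x.P,Q{:}\sigma)&=\lambda z.\mathrm{tr}(P[x:=Q],\sigma),
\end{aligned}$$
where $z$ is fresh. The *trace* of $M$ is $M^t=\mathrm{tr}(M,\varepsilon)$.

**Lemma 5.2.** $\mathcal B(M^t)=\mathcal B(M)$ and $(M^t)^O\to^\infty\mathcal N(M)$.

*Proof.* The clause for applications gives
$$(NQ_1\cdots Q_k)^t=\mathrm{tr}(N,Q_1{:}\cdots{:}Q_k)\;Q_1^t\cdots Q_k^t.$$
Hence a weak head step $N\to N'$ yields a weak head step $N^t\to N'^t$ at the same position, with a vacuous abstraction. If $N$ has no weak head step, it is an abstraction, a term $y\vec A$ or a left spine, and $N^t$ has the same form. So the weak head reduction of $M^t$ is the image of that of $M$.

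In particular, both reductions have infinitely many root steps or neither has. In the latter case let $N$ be as in Definition 4.3.

- If $N=x$, then $N^t=x$.
- If $N=\lambda x.P$, then $N^t=\lambda x.P^t$.
- If $N=PQ$, then the weak head reduction of $P$ never reaches an abstraction. The recursion for $\mathrm{tr}(P,Q)$ therefore never uses the entry $Q$, and $N^t=P^tQ^t$.

The first claim follows by coinduction.

The spine of $M^t$ ends exactly when the head reduction of $M$ reaches a head normal form. So $(M^t)^O=O$ if $M$ is unsolvable. Suppose instead that head reduction takes $M$ to $\lambda\vec x.yA_1\cdots A_k$. Then the corresponding vacuous steps give
$$(M^t)^O\to^*\lambda\vec x.\,y\,(A_1^t)^O\cdots(A_k^t)^O.$$
Continuing top-down, we reach $\mathrm{BT}(M)$ with $O$ in place of $\bot$. As $O$ is closed, the η-reduction of Theorem 2.3(i) applies to this term and leads to $\mathcal N(M)$. ∎

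Call a term *computable* if it has finitely many free variables and its symbol at each position, in de Bruijn notation, is computable from the position. The next lemma adapts the standard proof that computable Böhm trees are definable [Bar84, Section 10.1].

**Lemma 5.3.** Every computable term $X$ is a $\to^\infty_\beta$-reduct of a finite term.

*Proof.* Code positions $p$ by numerals $\ulcorner p\urcorner$, and lists $\rho$ of variables by nested pairs. Using the λ-definability of computable functions and Turing's fixed point combinator, choose a finite closed term $F$ such that $F\ulcorner p\urcorner\rho$ reduces in finitely many steps to

- the $i$-th entry of $\rho$, if $X$ has the index $i$ at $p$;
- $\lambda v.F\ulcorner p0\urcorner(v{:}\rho)$, if $X$ has an abstraction at $p$;
- $F\ulcorner p1\urcorner\rho\,(F\ulcorner p2\urcorner\rho)$, if $X$ has an application at $p$.

If $\rho$ lists the free variables of $X$, then $F\ulcorner\varepsilon\urcorner\rho$ reduces top-down to $X$. ∎

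**Proposition 5.4.** For every term $M$ there is a term $M^\star$ such that
$$M\;{}^\infty\!\!\leftarrow\;M^g\;\to^\infty\;\mathcal B(M)\;{}^\infty\!\!\leftarrow\;M^\star\;\to^\infty\;\mathcal N(M).$$
If $M$ is finite, then $M^g$ is finite and $M^\star$ can be chosen finite.

*Proof.* The first two reductions are given by Lemmas 4.2 and 4.4. Let $X=((M^t)^w)^g$. By Lemmas 4.2, 4.4, 4.6 and 5.2,
$$X\to^\infty(M^t)^g\to^\infty\mathcal B(M^t)=\mathcal B(M),$$
$$X\to^\infty(M^t)^w\to^\infty(M^t)^O\to^\infty\mathcal N(M).$$
So we may take $M^\star=X$. If $M$ is finite, then $X$ is computable, since every clause of Definition 5.1 produces a symbol. We then take the finite term provided by Lemma 5.3. ∎

**Theorem 5.5.** In each of the metrics 111, 101 and 001, two terms are infinitarily βη-convertible if and only if they have the same η-Böhm tree.

*Proof.* We start with 111. If $M\to^\infty N$, then $\eta\mathrm{BT}(M^g)=\eta\mathrm{BT}(N^g)$ by Lemma 4.2 and Theorem 2.3(ii). Moreover $\mathrm{BT}(M^g)=\mathrm{BT}(M)$, because $M^g\to^\infty_\beta M$, and likewise for $N$. So conversion preserves η-Böhm trees. Conversely, equal η-Böhm trees give $\mathcal N(M)=\mathcal N(N)$, and Proposition 5.4 yields $M=^\infty N$.

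A conversion in 101 or 001 is also one in 111. In the other direction, Lemma 4.2 turns a 111-conversion between $M$ and $N$ into a 001-conversion between $M^g$ and $N^g$. These terms reduce to $M$ and $N$ in the metric under consideration. ∎

The proof shows that four peaks always suffice in the metric 111. For finite terms, all four sources can be chosen finite.

**Theorem 5.6 (Full Abstraction).** For finite terms $M$ and $N$ the following are equivalent:

1. $M$ and $N$ are observationally equivalent;
2. $M=^\infty N$;
3. there are finite terms $M_1,\dots,M_4$ with $M\downarrow M_1\downarrow M_2\downarrow M_3\downarrow M_4\downarrow N$.

*Proof.* The first two statements are equivalent by Theorems 5.5 and 2.3(iii), and the third implies the second. Given the second, we have $\mathcal N(M)=\mathcal N(N)$. Proposition 5.4 then provides the chain $M\downarrow M^g\downarrow M^\star\downarrow N^\star\downarrow N^g\downarrow N$. ∎

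Thus a λ-theory that equates finite terms with a common infinitary βη-reduct contains Morris's theory, and in particular equates all unsolvable terms. Also, $=^\infty$ on finite terms is closed under the ω-rule, since Morris's theory is [IMP19].

**Corollary 5.7.** In the metric 101, $\mathrm{UN}^\infty$ holds and $\mathrm{NF}^\infty$ fails.

*Proof.* In a normal form $N$ of this metric, every subterm with an infinite spine is $O$. So $N$ is $\mathrm{BT}(N)$ with $O$ in place of $\bot$. As $O$ is closed, $\mathrm{BT}(N)$ is η-normal, and hence $N=\mathcal N(N)$. Theorem 5.5 gives $\mathrm{UN}^\infty$. It also gives $\Omega=^\infty O$, although $\Omega$ reduces only to itself. ∎

## 6. All Counterexamples to $\mathrm{UN}^\infty$

We return to the metric 111, and show that a single peak suffices between normal forms. A *common source* of two terms is a term that reduces to both.

**Lemma 6.1.** Any two normal forms $U,U'$ with infinite spines have a common source.

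*Proof.* If one of them, say $U'$, is $O$, then $U^w$ is a common source by Lemma 4.6.

Otherwise we may assume that $U=\lambda\vec x.V$ and $U'=\lambda\vec x\vec z.V'$, where $V$ and $V'$ are left spines and $\vec z$ is not free in $V$. Lemma 3.2 gives a common source $T$ of the left spines $V\vec z$ and $V'$. Then $\lambda\vec x\vec z.T$ reduces to $U'$, and also to $\lambda\vec x\vec z.V\vec z\to^*_\eta U$. ∎

**Theorem 6.2.** Two normal forms have a common source if and only if they have the same η-Böhm tree.

*Proof.* The direction from left to right follows from Theorem 5.5. For the converse we make two observations about η-reduction of Böhm trees.

First, a leaf $\bot$ is never erased and its depth never increases, so it persists at limits. Moreover, all reducts of an infinite tree are infinite. Suppose that a normal form $Q$ has $\eta\mathrm{BT}(Q)=z$, a variable. Then $\mathrm{BT}(Q)$ is finite and has no $\bot$. So $\mathrm{BT}(Q)=Q$, which is η-normal, and $Q=z$.

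Second, the η-normal form of $\lambda\vec x.yB_1\cdots B_k$ is obtained by normalizing the $B_i$ and then contracting finitely many η-redexes among the leading abstractions.

Let $N,N'$ be normal forms with the same η-Böhm tree. If this tree is $\bot$, both have infinite spines. Otherwise the observations show that, possibly after exchanging $N$ and $N'$,
$$N=\lambda\vec x.yM_1\cdots M_k,\qquad N'=\lambda\vec x\vec z.yM'_1\cdots M'_k\vec z.$$
Here $\vec z$ is not free in $yM_1\cdots M_k$, and $\eta\mathrm{BT}(M_i)=\eta\mathrm{BT}(M'_i)$ for all $i$.

Define $\mathcal S(N,N')$ corecursively. In the first case it is the common source of Lemma 6.1. In the second case it is
$$\lambda\vec x\vec z.\,y\,\mathcal S(M_1,M'_1)\cdots\mathcal S(M_k,M'_k)\,\vec z.$$
The sources supplied by Lemma 6.1 lie at disjoint positions of $\mathcal S(N,N')$. Reduce each of them to the corresponding subterm of $N$. The result is $N$ with finitely many η-expansions at each node of its Böhm tree, and the variables of these expansions occur nowhere else. Removing them top-down gives $N$. By symmetry, $\mathcal S(N,N')\to^\infty N'$. ∎

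**Corollary 6.3.** A normal form occurs in a counterexample to $\mathrm{UN}^\infty$ if and only if one of its subterms has an infinite spine.

*Proof.* If $N$ has no such subterm, then $\eta\mathrm{BT}(N)=N$. A normal form with this η-Böhm tree has no $\bot$ in its Böhm tree, and so equals $N$.

Otherwise choose a maximal such subterm. If it is $O$, replace it by $[I,I,\dots]$. If it is $\lambda\vec x.V$, replace it by one of $\lambda\vec x.VI$ and $\lambda\vec x.VD$ that differs from it. Free variables are unchanged, so we obtain a different normal form with the same Böhm tree. Now Theorem 6.2 applies. ∎

## 7. Conclusions

The failure of unique normal forms in the infinitary λβη-calculus has an exact extent: conversion identifies all unsolvable terms, and otherwise only what η-Böhm trees identify. Consequently, every semantics of infinite terms that is invariant under $\to^\infty$ factors through η-Böhm trees. No extensional variant of Lévy–Longo or Berarducci trees can be both invariant and finer. Bounding the number of variables does not restore uniqueness, even for finite terms and reductions of length $\omega$.

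The table lists the results of this paper in bold, together with those recorded in [EGH+14].

| metric | conversion | $\mathrm{UN}^\infty$ | $\mathrm{NF}^\infty$ |
|---|---|---|---|
| 001 | **η-Böhm tree equality** | yes | yes |
| 101 | **η-Böhm tree equality** | **yes** | **no** |
| 111 | **η-Böhm tree equality** | no, **even with three variables** | no |

Theorem 6.2 describes the normal forms in counterexamples, but not their sources.

**Question 7.1.** Can the terms with at most one normal form be characterized by the words along the spines of their traces?

## References

- [Bar84] H.P. Barendregt. *The Lambda Calculus: Its Syntax and Semantics*. North-Holland, revised edition, 1984.
- [Ber96] A. Berarducci. Infinite λ-calculus and non-sensible models. In *Logic and Algebra*, pages 339–377. Marcel Dekker, 1996.
- [EGH+14] J. Endrullis, C. Grabmayer, D. Hendriks, J.W. Klop, and V. van Oostrom. Infinitary term rewriting for weakly orthogonal systems: properties and counterexamples. *Logical Methods in Computer Science*, 10(2:7), 2014.
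- [EHK10] J. Endrullis, D. Hendriks, and J.W. Klop. Modular construction of fixed point combinators and clocked Böhm trees. In *LICS 2010*, pages 111–119.
- [Hyl75] J.M.E. Hyland. A survey of some useful partial order relations on terms of the lambda calculus. In *λ-Calculus and Computer Science Theory*, LNCS 37, pages 83–95, 1975.
- [IMP19] B. Intrigila, G. Manzonetto, and A. Polonsky. Degrees of extensionality in the theory of Böhm trees and Sallé's conjecture. *Logical Methods in Computer Science*, 15(1), 2019.
- [KKSV97] R. Kennaway, J.W. Klop, M.R. Sleep, and F.-J. de Vries. Infinitary lambda calculus. *Theoretical Computer Science*, 175(1):93–125, 1997.
- [Kri07] J.-L. Krivine. A call-by-name lambda-calculus machine. *Higher-Order and Symbolic Computation*, 20(3):199–207, 2007.
- [KS09] J. Ketema and J.G. Simonsen. Infinitary combinatory reduction systems: confluence. *Logical Methods in Computer Science*, 5(4:3), 2009.
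- [Mor68] J.H. Morris. *Lambda Calculus Models of Programming Languages*. PhD thesis, MIT, 1968.
- [SdV02] P. Severi and F.-J. de Vries. An extensional Böhm model. In *RTA 2002*, LNCS 2378, pages 159–173.
- [Tak95] M. Takahashi. Parallel reductions in λ-calculus. *Information and Computation*, 118(1):120–127, 1995.
- [Ter03] Terese. *Term Rewriting Systems*. Cambridge University Press, 2003.
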